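\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\AB}{\mathbb{A}_{\mathscr{B}}}
\newcommand{\XB}{\widetilde{X_{\eta_{\mathscr{B}}}}}
\newcommand{\FB}{\mathcal{F}_{\mathscr{B}}}
\newcommand{\MB}{\mathcal{M}_{\mathscr{B}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\id}{\operatorname{id}}

\title{A short proof of the dichotomy for automorphisms of $\mathscr{B}$-admissible subshifts}
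\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dymek, Haque and Kasjan proved that the automorphism group of a $\sB$-admissible subshift is either trivial or huge, that is, contains a copy of the automorphism group of the full shift. They also gave an arithmetic condition which separates the two cases. We give a short, self-contained proof of this theorem. The same method gives their second main result: the hereditary closure of the $\sB$-free subshift has a huge automorphism group if $\sB$ has no infinite pairwise coprime subset. Both embeddings come from one formula, and the arithmetic needed is limited to counting residue classes.
\end{abstract}

\section{Introduction}

\textbf{Subshifts} We identify a sequence $x\in\{0,1\}^{\Z}$ with its support, so that $n\in x$ and $x[n]=1$ mean the same. The left shift then reads $\sigma x=x-1$, and a \emph{subshift} is a closed, translation invariant family of subsets of $\Z$. It is \emph{hereditary} if it is closed under taking subsets. Intervals such as $[a,b)$ consist of integers.

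Two hereditary subshifts are attached to a set $\sB\subseteq\N\setminus\{1\}$. For the first, let $\MB=\bigcup_{b\in\sB}b\Z$ and let $\FB=\Z\setminus\MB$ be the set of \emph{$\sB$-free numbers}. The orbit closure of $\FB$ is the \emph{$\sB$-free subshift} $X_{\eta_{\sB}}$. Its \emph{hereditary closure} $\XB$ is the smallest hereditary subshift having $\FB$ as an element. For the second, call a subset of $\Z$ \emph{admissible} if it misses at least one residue class modulo each $b\in\sB$. The admissible sets form the \emph{$\sB$-admissible subshift} $\AB$. We refer to \cite{DKKL} for background on these systems.

\medskip

\textbf{Automorphism group} An \emph{automorphism} of a subshift $X$ is a homeomorphism of $X$ commuting with $\sigma$. The group $\Aut(X)$ of automorphisms is \emph{trivial} if it consists of the powers of $\sigma$. As in \cite{DHK}, it is \emph{huge} if it has a subgroup isomorphic to $\Aut(\{0,1\}^{\Z})$. The only outside result we use is the Curtis--Hedlund--Lyndon theorem \cite{Hed}: every $F\in\Aut(X)$ has a \emph{radius}, that is, a number $N$ such that, for $x\in X$, the symbol $F(x)[n]$ depends only on the set $(x-n)\cap[-N,N]$.

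The two theorems below are due to Dymek, Haque and Kasjan \cite[Theorems 1 and 2]{DHK}. Our contribution is a simpler proof of each.

\begin{theorem}\label{thm:her}
If $\sB\subseteq\N\setminus\{1\}$ has no infinite pairwise coprime subset, then $\Aut(\XB)$ is huge.
\end{theorem}

For a finite set $S\subseteq\sB$, let $\cK_S$ denote the family of all sets $\bigcup_{b\in S}(r_b+b\Z)$ with $(r_b)_{b\in S}\in\Z^S$.

\begin{theorem}\label{thm:main}
For a nonempty set $\sB\subseteq\N\setminus\{1\}$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Aut(\AB)$ is not trivial.
\item[(b)] $\Aut(\AB)$ is huge.
\item[(c)] For some finite $S\subseteq\sB$, the family $\cK_S$ has a member which is minimal under inclusion and whose complement is admissible.
\end{enumerate}
\end{theorem}

In \cite{DHK} the set $\sB$ is taken to be primitive, and in Theorem~\ref{thm:her} also infinite. Neither assumption is needed here. Since $\sB=\emptyset$ gives the full shift, Theorem~\ref{thm:main} yields the dichotomy of the title.

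\begin{corollary}[\cite{DHK}]
For every $\sB\subseteq\N\setminus\{1\}$, the group $\Aut(\AB)$ is trivial or huge.
\end{corollary}

The triviality side of the subject starts with Mentzen \cite{Me}, who treated infinite pairwise coprime sets $\sB$ with $\sum_{b\in\sB}1/b<\infty$. Keller, Lema\'nczyk, Richard and Sell \cite{KLRS} extended his result to all hereditary $\sB$-free subshifts. The idea of testing an automorphism on widely spaced copies of a pattern, with small moduli handled by divisibility and large ones by counting, comes from this line of work.

On the other side, Kim and Roush \cite{KR} embedded $\Aut(\{0,1\}^{\Z})$ into the automorphism group of every nontrivial mixing shift of finite type. Salo \cite{Sal} made their ``conveyor belts'' explicit and treated uncountable sofic shifts. The method was applied to random substitution subshifts in \cite{FRS}. Barbieri, Carrasco-Vargas and Rivera-Burgos \cite[Section 6]{BCR} describe a belt by a permutation along which the configuration is read, and we borrow this point of view.

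From \cite{DHK} we keep the order of the implications, the use of blocks with two free positions, and the way in which minimality in (c) yields such blocks. The proof is simplified in three places.
\begin{itemize}
\item In \cite[Proposition 2.1]{DHK} the embedding is defined separately on finite, one-sided and two-sided runs of blocks, and its continuity is checked in four cases. In Section~\ref{sec:criterion} the belt is a product of two involutions, and one formula covers all runs. The blocks are built once for both theorems, from a periodic set that we call an anchor.
\item The proof of Theorem~\ref{thm:her} in \cite{DHK} adapts a finite primitive set to $\sB$ and uses Dirichlet's theorem on primes. In Section~\ref{sec:her} we observe that a single arithmetic progression is already an anchor.
\item The proof of (a)$\Rightarrow$(c) in \cite{DHK} constructs an infinite admissible union of translates and combines it with a minimal non-admissible set. In Section~\ref{sec:adm} we take the least modulus at which admissibility fails, and move finitely many points by multiples of one factorial.
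\end{itemize}

\section{A criterion for a huge automorphism group}\label{sec:criterion}

\begin{definition}\label{def:anchor}
Let $X$ be a hereditary subshift. A set $E\in X$ is an \emph{anchor} of $X$ if there is $q\in\N$ such that $0\in E=E+q$ and the set $W=E\cap[0,q)$ satisfies
\[
W\subseteq x\in X\quad\Longrightarrow\quad x\cup E\in X .
\]
\end{definition}

\begin{proposition}\label{prop:anchor}
If a hereditary subshift $X$ has an anchor, then $\Aut(X)$ is huge.
\end{proposition}

\begin{proof}
Let $E$, $q$, $W$ be as in Definition~\ref{def:anchor} and put $\ell=7q$.

\emph{Cells.} Call an interval $[n,n+\ell)$ a \emph{cell} of $x\subseteq\Z$ if
\[
W\cup\{3q\}\ \subseteq\ (x-n)\cap[0,\ell)\ \subseteq\ W\cup\{q,2q,3q\}.
\]
The two unconstrained positions $n+q$ and $n+2q$ are the \emph{slots} of the cell. Let $D(x)$ be the set of all slots of $x$.

The final run of zeros serves, as usual, to exclude overlaps. Suppose that cells of $x$ begin at $n$ and at $m$, where $n<m<n+\ell$. Then $m\in x$, so $m\le n+3q$. Hence $m+3q\in x$ lies in $(n+3q,n+6q]$, which the first cell forbids. So distinct cells are disjoint. We claim that
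\begin{equation}\label{eq:free}
\text{if $x\in X$ and $y$ agrees with $x$ outside $D(x)$, then $y$ has the same cells and $y\in X$.}
\end{equation}
A cell of $x$ contains no slots but its own, so it is a cell of $y$. Any further cell of $y$ would be disjoint from these, hence from $D(x)$, and so would be a cell of $x$ after all. Next, if $y$ differs from $x$ in a single slot, belonging to the cell $[n,n+\ell)$, then $y\subseteq x\cup(E+n)$. The latter set is in $X$ because $W+n\subseteq x$, so $y\in X$. The general case of \eqref{eq:free} follows by changing the slots one at a time, since $X$ is closed.

\emph{The embedding.} Consider two involutions of $D(x)$. The first, $\alpha$, exchanges the two slots of each cell. The second, $\beta$, exchanges $n+2q$ with $n+\ell+q$ whenever cells begin at both $n$ and $n+\ell$, and fixes all other slots. Their product $\pi_x=\alpha\circ\beta$ is a permutation of $D(x)$ which depends only on the positions of the cells. For $i\in D(x)$ let
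\[
\rho_i(x)=\bigl(x[\pi_x^k(i)]\bigr)_{k\in\Z}\in\{0,1\}^{\Z}.
\]
For $F\in\Aut(\{0,1\}^{\Z})$ and $x\in X$ define
\[
\widehat F(x)[i]=
\begin{cases}
F(\rho_i(x))[0]&\text{if } i\in D(x),\\
x[i]&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:free}, $\widehat F(x)$ belongs to $X$ and has the same cells as $x$. The map $\widehat F$ commutes with $\sigma$, as the definition is translation invariant. It is also continuous. Indeed, $\pi_x$ and $\pi_x^{-1}$ move a slot within its cell or to an adjacent cell, by a rule which involves only these cells. So if $F$ has radius $N$, then $\widehat F(x)[i]$ depends only on the coordinates of $x$ within distance $(N+1)\ell$ of $i$.

For $i\in D(x)$ and $j=\pi_x^k(i)$ we have $\rho_j(x)=\sigma^k\rho_i(x)$, and therefore $\widehat F(x)[j]=F(\rho_i(x))[k]$. Since $\pi_{\widehat F(x)}=\pi_x$, this says that
\begin{equation}\label{eq:intertwine}
\rho_i(\widehat F(x))=F(\rho_i(x)).
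\end{equation}
It follows that $\widehat G\circ\widehat F=\widehat{G\circ F}$, and clearly $\widehat{\id}=\id$. Thus $F\mapsto\widehat F$ is a homomorphism from $\Aut(\{0,1\}^{\Z})$ to $\Aut(X)$.

To see that it is injective, take any $z\in\{0,1\}^{\Z}$ and let
\[
x=\bigl((W\cup\{3q\})+\ell\Z\bigr)\cup\{2q+k\ell: k\in z\}.
\]
Then $x\subseteq E$, so $x\in X$. A cell of $x$ begins at every multiple of $\ell$, whence $\pi_x^k(2q)=2q+k\ell$ and $\rho_{2q}(x)=z$. If $\widehat F=\id$, then \eqref{eq:intertwine} gives $F(z)=z$.
\end{proof}

\begin{remark}
On a maximal run of three adjacent cells, with slots $l_1<r_1<l_2<r_2<l_3<r_3$, the permutation $\pi_x$ is the cycle $r_1\to r_2\to r_3\to l_3\to l_2\to l_1\to r_1$. This is the conveyor belt of \cite{KR,Sal}. Its turning points are the fixed points of $\beta$, which is why the ends of a run need no separate treatment.
\end{remark}

\section{Automorphisms of the hereditary closure of the $\sB$-free subshift}\label{sec:her}

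A set $x$ belongs to $\XB$ if and only if every finite subset of $x$ has a translate contained in $\FB$. Indeed, the sets with this property form a hereditary subshift having $\FB$ as an element. Conversely, each of them is a limit of its finite subsets, and these lie in $\XB$.

\begin{proposition}\label{prop:her}
If $\sB\subseteq\N\setminus\{1\}$ has no infinite pairwise coprime subset, then $d\Z$ is an anchor of $\XB$ for some $d\in\N$.
\end{proposition}

\begin{proof}
A maximal pairwise coprime subset of $\sB$ is finite; let $d$ be the product of its elements. Then $\gcd(b,d)>1$ for all $b\in\sB$, so $1+d\Z\subseteq\FB$. Hence $E=d\Z$ belongs to $\XB$.

For each of the finitely many classes modulo $d$ that meet $\MB$, fix one $b\in\sB$ having a multiple in that class. Let $q$ be a common multiple of $d$ and of the chosen numbers. Each such class then contains a progression $m+q\Z\subseteq\MB$, and so meets $\MB$ in every interval $[n,n+q)$. For $W=E\cap[0,q)$ and all $n\in\Z$ we obtain
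\[
W+n\subseteq\FB\quad\Longrightarrow\quad E+n\subseteq\FB .
\]
Now let $W\subseteq x\in\XB$. For every finite $y\subseteq x$ there is $n$ with $(y\cup W)+n\subseteq\FB$, and then $(y\cup E)+n\subseteq\FB$. Thus $x\cup E\in\XB$.
\end{proof}

Theorem~\ref{thm:her} follows from Propositions~\ref{prop:anchor} and~\ref{prop:her}.

\section{Automorphisms of $\sB$-admissible subshifts}\label{sec:adm}

In this section $\emptyset\ne\sB\subseteq\N\setminus\{1\}$, so $\{0\}$ is admissible and $\Z$ is not. For finite $S\subseteq\sB$ the family $\cK_S$ is finite, its members are $\lcm(S)$-periodic, and every admissible set is disjoint from one of them.

\begin{definition}[\cite{DHK}]
An \emph{$S$-contour} is a minimal member of $\cK_S$ whose complement is admissible.
\end{definition}

Condition (c) of Theorem~\ref{thm:main} says that a contour exists. The implication (b)$\Rightarrow$(a) holds because a trivial automorphism group is cyclic, whereas $\Aut(\{0,1\}^{\Z})$ contains both an element of infinite order (the shift) and one of order two (the exchange of $0$ and $1$). Two implications remain.

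\subsection{Proof of (a)$\Rightarrow$(c) in Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:add}
Let $F\in\Aut(\AB)$ and let $A$ be a finite admissible set. Assume that $0\in F(\{0\})$ and $0\in F(A)$. Then $R\cup\{0\}$ is admissible for every finite admissible set $R\supseteq A$.
\end{lemma}

\begin{proof}
Put $m=2|R|+1$. If two sets of at most $m$ elements have the same residues modulo $m!$, then both are admissible or neither is. Indeed, the moduli $b\le m$ divide $m!$, and the moduli $b>m$ impose no condition on such sets.

Let $N$ be a radius of $F$ with $A\subseteq[-N,N]$. Move each point of $R$ by a multiple of $m!$ to obtain a set $T$ whose points are at distance greater than $2N$ from each other and from $0$. The set $y=A\cup T$ has the same residues modulo $m!$ as $R$, so it is admissible. Moreover,
\[
y\cap[-N,N]=A\qquad\text{and}\qquad (y-t)\cap[-N,N]=\{0\}\quad\text{for } t\in T.
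\]
Hence $T\cup\{0\}\subseteq F(y)$. So $T\cup\{0\}$ is admissible, and it has the same residues modulo $m!$ as $R\cup\{0\}$.
\end{proof}

Let $F\in\Aut(\AB)$ be different from all powers of $\sigma$. The set $F(\emptyset)$ is admissible and translation invariant, hence empty. By injectivity $F(\{0\})\ne\emptyset$, and after composing $F$ with a power of $\sigma$ we may assume that $0\in F(\{0\})$. Finite sets are dense in $\AB$, so $F(A)\ne A$ for some finite admissible $A$. Choose $A$ with the fewest elements. If $F(A)$ were a proper subset of $A$, we would have $F(F(A))=F(A)$, contradicting injectivity. Hence $F(A)\not\subseteq A$, and after translating $A$ we have
\[
0\in F(A)\setminus A .
\]

Take a finite nonempty $S\subseteq\sB$ so large that the elements of $A\cup\{0\}$ are pairwise incongruent modulo each $b\in\sB\setminus S$. Let $K$ be minimal among the members of $\cK_S$ disjoint from $A$. Its subsets are also disjoint from $A$, so $K$ is minimal in $\cK_S$. We claim that $E=\Z\setminus K$ is admissible, so that $K$ is an $S$-contour.

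If not, let $c$ be the \emph{least} element of $\sB$ such that $E$ meets every class modulo $c$. Then $c\notin S$, so $A$ extends to a set $R\subseteq E$ consisting of one element from each nonzero class modulo $c$. The set $R$ misses a class modulo each $b\in\sB$: for $b<c$ because $E$ does, and for $b\ge c$ because $|R|=c-1$. So $R$ is admissible, while $R\cup\{0\}$ meets every class modulo $c$. This contradicts Lemma~\ref{lem:add}. \qed

\subsection{Proof of (c)$\Rightarrow$(b) in Theorem~\ref{thm:main}}

By Proposition~\ref{prop:anchor} it suffices to find an anchor.

\begin{proposition}
If $K$ is an $S$-contour, then a translate of $\Z\setminus K$ is an anchor of $\AB$.
\end{proposition}

\begin{proof}
The set $\bigcup_{b\in S}b\Z\in\cK_S$ does not contain $1$, so $K\ne\Z$ by minimality. Translates of contours are contours, so we may assume that $0\in E=\Z\setminus K$. Put $q=\lcm(S)$ and $W=E\cap[0,q)$.

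Let $W\subseteq x\in\AB$ and choose $K'\in\cK_S$ disjoint from $x$. The set $K'$ is $q$-periodic and misses $W$, so it misses $W+q\Z=E$. Thus $K'\subseteq K$, and minimality gives $K'=K$. Therefore $x\subseteq E$, and $x\cup E=E\in\AB$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
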